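\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{url}

\title{An elementary classification of connected Hopf algebras of dimension $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\e}{\varepsilon}
\newcommand*{\field}{\mathbf{k}}
\newcommand*{\Prim}{\mathrm{P}}
\newcommand*{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\field$ be an algebraically closed field of characteristic $p>0$. We give a short proof of X.~Wang's theorem that there are exactly eight connected Hopf algebras of dimension $p^2$ over $\field$. One algebra map from the dual Hopf algebra onto a truncated polynomial ring bounds the primitive space and produces the non-primitive generator. One computation then normalizes the relations in all cases. Apart from linear algebra, the tools are the binomial theorem and Nakayama's lemma.
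\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\field$ of characteristic $p>0$. After Henderson's work on the graded cocommutative case \cite{Hen}, X.~Wang \cite[Thm.~7.4]{Wang} determined all connected Hopf algebras of dimension $p^2$ over $\field$. His result underlies the classifications in \cite{WW} and \cite{NWW}. Its proof uses the structure theorem for finite connected group schemes, the Hochschild cohomology of coalgebras, the restricted PBW theorem, and the classification of two-dimensional restricted Lie algebras. In this paper we prove the full result without any of these.

The cases that are both commutative and cocommutative can also be read off from Dieudonn\'e theory; see \cite{Oort,Buz,Gou}. That route depends on the classification of commutative group schemes by Dieudonn\'e modules, and it takes commutativity as a hypothesis. Commutativity does need a proof: in dimension $p^3$ it can fail even when the primitive space is one-dimensional \cite[Thm.~1.1]{NWW}.

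Let $H$ be a connected Hopf algebra of dimension $p^2$, with primitive space $\Prim(H)$. In Section 2, we fix notation and apply Nakayama's lemma to the dual of a connected coalgebra.

In Section 3, we evaluate linear functionals on a product of truncated exponentials. This maps the algebra $H^*$ onto $\field[T_1,\dots,T_n]/(T_1^p,\dots,T_n^p)$, where $n=\dim\Prim(H)$, so that $n\le 2$ (Lemma \ref{taylor}). When $n=1$, any preimage $t$ of $T_1$ generates $H^*$. The basis of $H$ dual to the powers of $t$ then begins with $1,x,\dots,x^{p-1}/(p-1)!$, where $x$ is primitive, and its next member is the second generator of $H$, up to sign (Proposition \ref{key}). This is the main simplification. It takes the place of the results that \cite{Wang} draws from its Sections 3, 5 and 6.

Section 4 completes the classification (Theorem \ref{main}). Both values of $n$ lead to relations of the same shape, which we normalize together, so no separate classification of restricted Lie algebras is needed. For $n=2$ the answer is
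\begin{itemize}
\item[(1)] $\field[x,y]/(x^p,\ y^p)$,
\item[(2)] $\field[x,y]/(x^p-x,\ y^p)$,
\item[(3)] $\field[x,y]/(x^p-y,\ y^p)$,
\item[(4)] $\field[x,y]/(x^p-x,\ y^p-y)$,
\item[(5)] $\field\langle x,y\rangle/([x,y]-y,\ x^p-x,\ y^p)$,
\end{itemize}
with both generators primitive. For $n=1$ it is
\begin{itemize}
\item[(6)] $\field[x,y]/(x^p,\ y^p)$,
\item[(7)] $\field[x,y]/(x^p,\ y^p-x)$,
\item[(8)] $\field[x,y]/(x^p-x,\ y^p-y)$,
\end{itemize}
with $x$ primitive and $\Delta(y)=y\otimes1+1\otimes y+\omega(x)$; see Convention \ref{omega}. We also verify that these eight Hopf algebras exist and are distinct.

Several ingredients come from earlier work, although we include their proofs. Lemma \ref{nak} is standard, and its last part is a special case of a theorem of Heyneman and Radford \cite[Thm.~5.3.1]{Mon}. Lemma \ref{taylor} is a dual form of the well-known independence of restricted monomials in primitive elements. Describing a connected cocommutative Hopf algebra by divided powers is a classical idea; see Sweedler \cite{Swe}. The fact that $H^*$ has one generator when $n=1$ appears in the proof of \cite[Cor.~5.3]{Wang}, where it is used to obtain cocommutativity and a normal series. Finally, the computations of $[y,x]$ and $\Delta(y^p)$, and the changes of variables in Section 4, are adapted from \cite[Lemma 7.3]{Wang}.

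\section{Preliminaries}

We work over $\field$ and write $[u,v]=uv-vu$. In any bialgebra over $\field$, commutators and $p$-th powers of primitive elements are primitive.

Let $C$ be a finite-dimensional coalgebra with a group-like element $1$. The dual algebra decomposes as $C^*=\field\e\oplus J$, where $J$ is the ideal $\{f\in C^*\mid f(1)=0\}$. The coalgebra $C$ is \textbf{connected} if $\field1$ is its only simple subcoalgebra. Simple subcoalgebras of $C$ correspond to maximal ideals of $C^*$, so $C$ is connected if and only if $J$ is nilpotent. We put $\Prim(C)=\{h\in C\mid\Delta(h)=h\otimes1+1\otimes h\}$.

We use \textbf{Nakayama's lemma} in the following form. If an algebra $R=\field\oplus\mathfrak m$ has $\mathfrak m$ as a nilpotent ideal, then any elements of $\mathfrak m$ that span $\mathfrak m/\mathfrak m^2$ generate $R$. Indeed, their products of length $i$ span $\mathfrak m^i/\mathfrak m^{i+1}$.

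\begin{lemma}\label{nak}
Let $C$ be a finite-dimensional connected coalgebra.
\begin{itemize}
\item[(a)] Restriction to $\Prim(C)$ induces an isomorphism $J/J^2\cong\Prim(C)^*$.
\item[(b)] Any elements of $J$ whose restrictions span $\Prim(C)^*$ generate the algebra $C^*$. In particular, $\Prim(C)\ne0$ if $\dim C>1$.
\item[(c)] A coalgebra map $\phi:C\to D$ that is injective on $\Prim(C)$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
An element $h$ is primitive exactly when $(fg)(h)=f(h)g(1)+f(1)g(h)$ for all $f,g\in C^*$. Since $C^*=\field\e\oplus J$, this says that $\e$ and $J^2$ vanish on $h$. Hence (a) holds, and (b) follows by Nakayama's lemma.

In (c), the map $\phi$ is injective on $\field1\oplus\Prim(C)$, because $\e\phi$ is $1$ at $1$ and zero on $\Prim(C)$. So every functional on $\Prim(C)$ is the restriction of an element of $J\cap\phi^*(D^*)$. By (b), the algebra map $\phi^*$ is onto.
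\end{proof}

\begin{convention}\label{omega}
As in \cite{Wang}, for an element $x$ of an algebra we write
\[
\omega(x)=\sum_{i=1}^{p-1}\frac{(p-1)!}{i!\,(p-i)!}\ x^i\otimes x^{p-i}.
\]
The summands commute and the coefficients lie in $\mathbb F_p$. Thus $\omega(x)^p=\omega(x^p)$. Also $\omega(rx)=r^p\omega(x)$ for $r\in\field$.
\end{convention}

\section{Primitive elements and divided powers}

\begin{lemma}\label{taylor}
Let $H$ be a finite-dimensional connected Hopf algebra, and let $x_1,\dots,x_n$ be a basis of $\Prim(H)$. Put $R=\field[T_1,\dots,T_n]/(T_1^p,\dots,T_n^p)$. Then
\[
\Phi:H^*\to R,\qquad
\Phi(f)=\sum_{0\le i_1,\dots,i_n<p}f\left(x_1^{i_1}\cdots x_n^{i_n}\right)\frac{T_1^{i_1}\cdots T_n^{i_n}}{i_1!\cdots i_n!}
\]
is a surjective algebra map. In particular, $p^n\le\dim H$.
\end{lemma}

\begin{proof}
In the $R$-bialgebra $H\otimes R$, put $E_j=\sum_{i<p}x_j^iT_j^i/i!$. By the binomial theorem and $T_j^p=0$,
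\[
\Delta(E_j)=\sum_{i+l<p}\frac{x_j^i\otimes x_j^l}{i!\,l!}\ T_j^{i+l}=E_j\otimes_RE_j.
\]
So $E=E_1\cdots E_n$ is group-like, and $\Phi(f)=(f\otimes\id_R)(E)$ is an algebra map. For $f\in J$ we have $\Phi(f)\equiv\sum_jf(x_j)T_j$ modulo $(T_1,\dots,T_n)^2$, and the values $f(x_j)$ can be prescribed freely. Hence $\Phi$ is onto by Nakayama's lemma.
\end{proof}

\begin{proposition}\label{key}
Let $H$ be a connected Hopf algebra of dimension $p^2$. Then $\dim\Prim(H)$ is $1$ or $2$. Given $0\ne x\in\Prim(H)$, we have $\dim\Prim(H)=1$ if and only if some $y\in H$ satisfies
\begin{equation}\label{dy}
\Delta(y)=y\otimes1+1\otimes y+\omega(x).
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from Lemmas \ref{nak}(b) and \ref{taylor}. Extend $x=x_1$ to a basis $x_1,\dots,x_n$ of $\Prim(H)$, and choose $t\in H^*$ with $\Phi(t)=T_1$. The coefficient of $T_1^i$ in the identity $\Phi(t^m)=T_1^m$ gives
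\begin{equation}\label{pair}
t^m\left(x^i/i!\right)=\delta_{im}\qquad(m\ge0,\ 0\le i<p).
\end{equation}
In particular, $t\in J$ and $t(x)=1$.

Suppose $n=1$. By Lemma \ref{nak}(b), the nilpotent element $t$ generates $H^*$, so $H^*=\field[t]/(t^{p^2})$. Let $d_0,\dots,d_{p^2-1}$ be the basis of $H$ dual to $t^0,\dots,t^{p^2-1}$. The rule $t^it^j=t^{i+j}$ dualizes to
\[
\Delta(d_m)=\sum_{i+j=m}d_i\otimes d_j,
\]
and \eqref{pair} says that $d_i=x^i/i!$ for $i<p$. Therefore $y=(p-1)!\,d_p$ satisfies \eqref{dy}.

Conversely, suppose $y$ satisfies \eqref{dy}. By \eqref{pair},
\[
t^p(y)=(t\otimes t^{p-1})\Delta(y)=t(x)\,t^{p-1}(x^{p-1})=(p-1)!\ne0.
\]
But $\Phi(t^p)=T_1^p=0$. So the surjection $\Phi$ is not injective, which forces $p^n<p^2$.
\end{proof}

\section{Connected Hopf algebras of dimension $p^2$}

The next computation serves both to construct the examples and to find the relations of an arbitrary $H$.

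\begin{lemma}\label{power}
In a bialgebra, let $x$ be primitive and let $y$ satisfy \eqref{dy}. If $[y,x]=\lambda x$ and $x^p=\alpha x$ with $\lambda,\alpha\in\field$, then $y^p-\alpha^py$ is primitive.
\end{lemma}

\begin{proof}
Since $[y,x^i]=i\lambda x^i$, we have $[y\otimes1+1\otimes y,\ x^i\otimes x^{p-i}]=p\lambda\,x^i\otimes x^{p-i}=0$. So $y\otimes1+1\otimes y$ commutes with $\omega(x)$, and
\[
\Delta(y^p)=y^p\otimes1+1\otimes y^p+\omega(x^p)=y^p\otimes1+1\otimes y^p+\alpha^p\omega(x).
\]
Now subtract $\alpha^p$ times \eqref{dy}.
\end{proof}

\begin{lemma}\label{models}
Each presentation \textup{(1)--(8)} of the Introduction defines a connected Hopf algebra $M$ of dimension $p^2$. A basis of $\Prim(M)$ is $\{x,y\}$ in cases \textup{(1)--(5)}, and $\{x\}$ in cases \textup{(6)--(8)}.
\end{lemma}

\begin{proof}
The monomials $y^jx^l$ with $0\le j,l<p$ span $M$, and they are clearly a basis in the commutative cases. In case (5), the algebra acts on a space with basis $\{e_{i,j}\mid i\in\mathbb F_p,\ 0\le j<p\}$ by $xe_{i,j}=(i+j)e_{i,j}$ and $ye_{i,j}=e_{i,j+1}$, where $e_{i,p}=0$. The vectors $y^jx^l\sum_ie_{i,0}=\sum_ii^le_{i,j}$ are independent by the Vandermonde determinant. So $\dim M=p^2$ in every case.

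Factoring a bialgebra by the ideal generated by primitive elements gives a bialgebra. This covers (1)--(5), whose relations are primitive in the free algebra on primitive generators $x,y$. For (6)--(8), note that $\omega$ is the reduction modulo $p$ of the integral polynomial $w(X,Y)=((X+Y)^p-X^p-Y^p)/p$, and that
\[
w(X,Y)+w(X+Y,Z)=w(Y,Z)+w(X,Y+Z).
\]
Hence $\field[x,y]$ is a bialgebra with $x$ primitive and $\Delta(y)$ given by \eqref{dy}. The first relation of $M$ is primitive, and modulo it the second is primitive by Lemma \ref{power}. So $M$ is a bialgebra.

Give $x$ weight $1$ and $y$ weight $p$, and let $F_m\subseteq M$ be spanned by the words of weight at most $m$. Then $F_0=\field1$ and $\Delta(F_m)\subseteq\sum_iF_i\otimes F_{m-i}$. By induction, a convolution product of $m+1$ linear maps vanishing at $1$ vanishes on $F_m$. It follows that $J$ is nilpotent, so $M$ is connected. It also follows that $\id_M-\e(\cdot)1$ is nilpotent under convolution, so $\id_M$ has a convolution inverse, the antipode. Proposition \ref{key} now determines $\Prim(M)$.
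\end{proof}

From now on, $H$ is a connected Hopf algebra of dimension $p^2$, and $n=\dim\Prim(H)$.

\begin{definition}
A pair $(x,y)$ in $H$ is \textbf{admissible} if either $n=2$ and $\{x,y\}$ is a basis of $\Prim(H)$, or $n=1$, $x$ spans $\Prim(H)$ and $y$ satisfies \eqref{dy}.
\end{definition}

If $(x,y)$ is admissible, then so are $(rx,r^py)$ and $(x,y+sx)$ for all $r\in\field^\times$ and $s\in\field$.

\begin{lemma}\label{relations}
There are an admissible pair $(x,y)$ and scalars $\lambda,\alpha,\beta,\gamma$ such that
\begin{equation}\label{rel}
[y,x]=\lambda x,\qquad x^p=\alpha x,\qquad y^p=\beta y+\gamma x,
\end{equation}
and such that $\beta=\alpha^p$ if $n=1$.
\end{lemma}

\begin{proof}
Suppose $n=1$, and take the admissible pair given by Proposition \ref{key}. The element $x^p$ is primitive. So is $[y,x]$, because $\Delta(x)$ commutes with $\omega(x)$. This gives the first two relations, and Lemma \ref{power} gives the third, with $\beta=\alpha^p$.

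Suppose $n=2$, and write $P=\Prim(H)$. It is enough to find $0\ne x\in P$ with $[P,x]\subseteq\field x$ and $x^p\in\field x$, since any $y\in P\setminus\field x$ then works. If $[P,P]\ne0$, let $x$ span the line $[P,P]$. As $x^p$ commutes with $x$, these two elements cannot be a basis of $P$, so $x^p\in\field x$. If $[P,P]=0$, take $0\ne v\in P$ and put $u=v^p$. If $u\in\field v$, let $x=v$. Otherwise write $u^p=au+bv$, and let $x=u+sv$, where $s(a+s^p)=b$. Then $x^p=(a+s^p)u+bv=(a+s^p)x$.
\end{proof}

\begin{theorem}[Wang]\label{main}
Let $H$ be a connected Hopf algebra of dimension $p^2$ over $\field$. Either $\dim\Prim(H)=2$ and $H$ is isomorphic to one of \textup{(1)--(5)}, or $\dim\Prim(H)=1$ and $H$ is isomorphic to one of \textup{(6)--(8)}. All eight occur, and no two are isomorphic.
\end{theorem}

\begin{proof}
Start with a pair as in Lemma \ref{relations}. We change it into an admissible pair that satisfies the relations of one of (1)--(5) if $n=2$, and of one of (6)--(8) if $n=1$.

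\emph{Case $\lambda\ne0$.} Since $yx=x(y+\lambda)$, we have $[y,x^p]=0$ and $[y^p,x]=\lambda^px$. Substituting \eqref{rel} into these two identities and into $[y,y^p]=0$ gives
\[
\alpha=0,\qquad\beta=\lambda^{p-1},\qquad\gamma=0.
\]
Thus $\beta\ne\alpha^p$, so $n=2$. The pair $(\lambda^{-1}y,\,x)$ satisfies the relations (5).

\emph{Case $\lambda=0$.} Passing to $(rx,r^py)$ replaces $(\alpha,\beta,\gamma)$ by $(r^{p-1}\alpha,\ r^{p(p-1)}\beta,\ r^{p^2-1}\gamma)$, so we may assume $\alpha\in\{0,1\}$. If $n=1$, then still $\beta=\alpha^p$, that is, $\beta=\alpha$. If $n=2$, we rescale $y$ alone to get $\beta\in\{0,1\}$. Passing to $(x,y+sx)$ fixes $\alpha,\beta$ and replaces $\gamma$ by $\gamma+\alpha s^p-\beta s$. So we can make $\gamma=0$ unless $\alpha=\beta=0$, and in that case a choice of $r$ makes $\gamma\in\{0,1\}$. The outcomes are as follows, where a star means that $x$ and $y$ are to be interchanged.
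\[
\begin{array}{c|ccccc}
(\alpha,\beta,\gamma)&(0,0,0)&(0,0,1)&(1,1,0)&(1,0,0)&(0,1,0)\\\hline
n=2&(1)&(3)^*&(4)&(2)&(2)^*\\
n=1&(6)&(7)&(8)&&
\end{array}
\]

In either case, the new pair defines a bialgebra map $M\to H$, where $M$ is the corresponding Hopf algebra of Lemma \ref{models}. This map sends a basis of $\Prim(M)$ to a basis of $\Prim(H)$, so it is injective by Lemma \ref{nak}(c). Since $\dim M=p^2=\dim H$, it is an isomorphism of bialgebras, and hence of Hopf algebras.

By Lemma \ref{models}, all eight occur, and the dimension of the primitive space separates (1)--(5) from (6)--(8). Within each group the algebras already differ. Only (5) is noncommutative. The algebra (2) has $p$ maximal ideals, while (4) and (8) have $p^2$, and the remaining four are local. Among those, (3) and (7) are isomorphic to $\field[z]/(z^{p^2})$, whereas in (1) and (6) every element of the maximal ideal has $p$-th power zero.
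\end{proof}

\end{document}
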